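\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}

\title{\textbf{The equation of state of Gaudin's ensemble and of the log-gas between two conductors at every temperature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

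\begin{abstract}
In 1966, Gaudin introduced an eigenvalue ensemble that interpolates between Poisson and Wigner--Dyson statistics. It is a log-gas on a line running parallel to a grounded conductor, and it is a limit of the log-gas on a line between two such conductors. Both systems are exactly solvable at inverse temperature $\beta=2$, where they are determinantal. We obtain their equations of state for every $\beta>0$ and every density. With two conductors, the pressure is the integral of the unique solution of an explicit equation of Yang--Yang type. With one conductor, it is a single integral of the Lambert function, and every Mayer coefficient has a closed form in terms of gamma functions. As a consequence, we prove for Gaudin's ensemble at all $\beta>0$ the universal finite-size correction to the free energy that was predicted by Forrester, Jancovici, and T\'ellez. The proofs rest on an exact duality, which turns the gas in a weak gravitational field into a determinantal system with a mean-field interaction.
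\end{abstract}

\section{Introduction}\label{s1}
This paper is about the exact thermodynamics of two classical fluids that arise in both electrostatics and random matrix theory. In each of them, every pair of particles interacts through a logarithmic repulsion that is screened at large distances. The first is \textit{Gaudin's ensemble} and the second is the \textit{log-gas between two conductors}. Our aim is to compute their pressures at arbitrary temperature. We begin by defining the two systems and recalling what is known about them.

\subsection{Log-gases near ideal conductors}\label{s1.1}
Place unit charges on a line in the plane, at distance $a$ from one boundary of a strip of width $H$, and ground both boundaries. The charges then interact through the Dirichlet Green function of the strip.

\begin{definition}\label{def1.1}
Let $\beta=2\kappa>0$ and $0<a<H$. The \textit{log-gas between two conductors} is the system of particles $x_1,x_2,\ldots\in\R$ with Boltzmann factor $\exp(-\beta\sum_{i<j}v(x_i-x_j))$, where $v$ is
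\begin{equation}\label{eq1.1}
v_{a,H}(x):=\frac12\log\left(1+\frac{\sin^2(\pi a/H)}{\sinh^2(\pi x/2H)}\right).
\end{equation}
\textit{Gaudin's ensemble} is the system with a single conductor, for which $v$ is
\begin{equation}\label{eq1.2}
v_{a,\infty}(x):=\frac12\log\left(1+\frac{4a^2}{x^2}\right).
\end{equation}
\end{definition}

On the midline $a=H/2$, each pair of particles has weight $|\tanh(\pi x/2H)|^\beta$. In Gaudin's ensemble, each pair has weight $|x|^\beta(x^2+4a^2)^{-\beta/2}$. At fixed density, the limit $a\to0$ gives a Poisson process and the limit $a\to\infty$ gives Dyson's log-gas. For $\beta=1,2,4$, the same weight occurs in the statistical mechanics of eigenvalue motion initiated by Yukawa \cite{Yuk85}; see \cite{Fo93}, \cite{HM98}. There, one integrates out a self-adjoint matrix $Y$ against a Gaussian weight in $Y$ and $[X,Y]$, and is left with Gaudin's interaction between the eigenvalues of $X$.

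\subsection{Quantities of interest}\label{s1.2}
For an activity $z>0$, the \textit{grand partition function} and the \textit{pressure} are
\begin{equation}\label{eq1.3}
\Xi_L(z):=\sum_{N=0}^\infty\frac{z^N}{N!}\int_{[0,L]^N}e^{-\beta\sum_{i<j}v(x_i-x_j)}\,\dd x,\qquad P(z):=\lim_{L\to\infty}\frac1L\log\Xi_L(z).
\end{equation}
The \textit{density} is $\rho=zP'(z)$ and the \textit{free energy} per unit length is
\begin{equation}\label{eq1.4}
f(\rho):=\sup_{z>0}\left\{\rho\log z-P(z)\right\}.
\end{equation}
We have absorbed a factor of $\beta$ into both $P$ and $f$. The \textit{Mayer coefficients} $b_n$ are defined by the expansion $P(z)=\sum_{n\geq1}b_nz^n$, which converges for small $z$.

Our potentials are non-negative and integrable, so the following standard facts apply \cite[Ch.~3, 4]{Rue69}. The functions $P_L:=L^{-1}\log\Xi_L$ are convex in $\log z$, satisfy $0\leq P_L(z)\leq z$, and converge locally uniformly to the continuous function $P$. Moreover, the $n$-point correlation functions in finite volume are at most $z^n$. Taking $n=2$ and using Jensen's inequality shows that the pressures of two such potentials $v,\tilde v$ satisfy
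\begin{equation}\label{eq1.5}
|P(z)-\tilde P(z)|\leq\kappa z^2\|v-\tilde v\|_{L^1(\R)}.
\end{equation}

\subsection{Established results}\label{s1.3}
In the 1966 work \cite{Gau66}, Gaudin observed that for $\beta=2$, the Boltzmann factor of the potential \eqref{eq1.2} is a Cauchy determinant. The grand partition function is then a Fredholm determinant, and the pressure is the dilogarithm
\begin{equation}\label{eq1.6}
P(z)\big|_{\beta=2}=-\frac{1}{4\pi a}\mathrm{Li}_2(-4\pi az).
\end{equation}
The same method applies to the potential \eqref{eq1.1}; see \cite{FJT96} and \cite{Fo10} for Coulomb systems near conductors. On the midline, Schur's Pfaffian identity also makes the case $\beta=1$ accessible. At general temperature, exact results are available in degenerate limits. One is the unscreened log-gas, whose free energy appears in Dyson's 1962 work \cite{Dys62}. Another is the inverse square gas treated by Choquard \cite{Cho00}, which corresponds to $\beta\to\infty$ with $\beta a^2$ fixed. To the best of our knowledge, the equations of state of the systems in Definition \ref{def1.1} have not been obtained in any other case. In particular, we know of no solution of Gaudin's ensemble in the orthogonal and symplectic cases $\beta=1,4$.

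There is, however, a prediction for all temperatures. In the 1996 work \cite{FJT96}, Forrester, Jancovici, and T\'ellez assumed that the gas behaves as a macroscopic conductor. They deduced that its free energy has a term inversely proportional to the distance from the wall, with a coefficient that depends on neither the temperature nor the density. They confirmed this at $\beta=2$.

\subsection{Outline of the paper}\label{s1.4}
Our main results are Theorem \ref{thrm3.1}, which gives the pressure of the log-gas between two conductors for all $\beta,z>0$, and Theorem \ref{thrm4.1}, which states that the pressure of Gaudin's ensemble is
\begin{equation*}
P(z)=\frac{1}{4\pi a}\int_0^\infty W\!\left(\frac{4\pi az}{\Gamma(\beta/2)}\,s^{\beta/2}e^{-s}\right)\frac{\dd s}{s}.
\end{equation*}
Here, $W$ is the Lambert function, defined for $y\geq0$ by $W(y)e^{W(y)}=y$.

In Section \ref{s2}, we place the gas on a half-line in a gravitational field of strength $\eps$. For a particular choice of wall potential, we transform the partition function exactly into that of a determinantal system with an interaction of order $\eps$. In Section \ref{s3}, we let $\eps\to0$. One side of the identity then gives an integral of the pressure, and the other gives a mean-field variational problem. In Section \ref{s4}, we remove the second conductor, evaluate the Mayer coefficients, and prove the prediction of \cite{FJT96} for Gaudin's ensemble. Section \ref{s5} lists some questions that remain.

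Two of these steps have antecedents. Extracting a homogeneous free energy from a solvable system with a slowly varying parameter is an idea used for the Toda lattice by Spohn \cite{Spo20} and by Guionnet and Memin \cite{GM22}. Integrals resembling our dual partition function were shown to lead to equations of Yang--Yang type by Nekrasov and Shatashvili \cite{NS10}, with derivations by cluster expansion given in \cite{MY14}, \cite{Bou14}. We use large deviations instead, since we need all activities.

\section{A Duality for the Gas in a Gravitational Field}\label{s2}
Rescaling lengths in equation \eqref{eq1.3} shows that, with the parameters displayed,
\begin{equation}\label{eq2.1}
P_{a,H}(z)=\frac{\pi}{H}\,P_{\pi a/H,\,\pi}(Hz/\pi).
\end{equation}
Hence, throughout this section and the next, we set $H=\pi$, take $0<a<\pi$, and write $v=v_{a,\pi}$. The key observation is that the Boltzmann factor is the diagonal of an integral kernel whose spectral decomposition is known for every $\beta$.

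\subsection{Preliminaries concerning Heckman--Opdam functions}\label{s2.1}
For $k,x\in\R^N$, let $F(k;x)$ be the Heckman--Opdam hypergeometric function of type $\mathfrak{gl}_N$ with multiplicity $\kappa$ and spectral parameter $\ii k$, normalised by $F(k;0)=1$. It is continuous and symmetric in $x$, and translating every $x_j$ by $s$ multiplies it by $e^{\ii s(k_1+\cdots+k_N)}$. It also satisfies $\overline{F(k;x)}=F(-k;x)$ and the bound \cite{Sch08}
\begin{equation}\label{eq2.2}
|F(k;x)|\leq C(1+|x|)^{N^2}\exp\Big(-\frac\kappa2\sum_{i<j}|x_i-x_j|\Big).
\end{equation}
Writing $k_{ij}:=k_i-k_j$, we introduce the functions
\begin{equation*}
\delta(x):=\prod_{i<j}\left|2\sinh\frac{x_i-x_j}{2}\right|^{2\kappa},\qquad\mu(k):=\prod_{i\neq j}\frac{\Gamma(\kappa+\ii k_{ij})}{\Gamma(\ii k_{ij})},\qquad h(t):=\left(2\cosh\frac t2\right)^{-\kappa}.
\end{equation*}
The function $\mu$ is non-negative and of polynomial growth. We require three known results.

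\begin{proposition}\label{prop2.1}
There are positive constants $c_1,c_2,c_3$, depending only on $N$ and $\kappa$, such that the following hold.
\begin{enumerate}
\item \emph{(Plancherel theorem \cite{Op95}.)} The transform $\hat u(k)=\int_{\R^N}u(x)\overline{F(k;x)}\,\delta(x)\,\dd x$ extends to an isomorphism between the spaces of symmetric functions in $L^2(\delta)$ and $L^2(\mu)$. Its inverse is $u(x)=c_1\int_{\R^N}\hat u(k)F(k;x)\mu(k)\,\dd k$.
\item \emph{(Baxter operator \cite{BCDK25}; see also \cite{HR15}.)} For $k,x\in\R^N$,
\begin{equation}\label{eq2.3}
\int_{\R^N}\prod_{i,j=1}^Nh(x_i-y_j)\,F(k;y)\,\delta(y)\,\dd y=c_2\prod_{j=1}^N\left|\Gamma\left(\tfrac\kappa2+\ii k_j\right)\right|^2F(k;x).
\end{equation}
\item \emph{(Cauchy identity \cite[Appendix]{BG15}.)} For $k\in\R^N$ and $\eps>0$,
\begin{equation}\label{eq2.4}
\int_{(0,\infty)^N}|F(k;x)|^2\,\delta(x)\prod_{j=1}^Ne^{-\eps x_j}(1-e^{-x_j})^{\kappa-1}\,\dd x=c_3\prod_{i,j=1}^N\frac{\Gamma(\eps+\ii k_{ij})}{\Gamma(\eps+\kappa+\ii k_{ij})}.
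\end{equation}
\end{enumerate}
\end{proposition}

\begin{remark}
The Cauchy identity has two independent spectral parameters and is analytic in both. Equation \eqref{eq2.4} is the case in which they are $\pm\ii k_j-\eps/2$. In the variables $e^{-x_j}$, it is the extension to continuous labels of Kadell's evaluation \cite{Kad93} of a Selberg integral containing two Jack polynomials.
\end{remark}

\subsection{The duality formula}\label{s2.2}
The weight in equation \eqref{eq2.4} tells us which external field to use.

\begin{definition}\label{def2.1}
For $\eps>0$, the partition functions of the \textit{gas in a gravitational field} are
\begin{equation}\label{eq2.5}
Z_N^{(\eps)}:=\int_{(0,\infty)^N}e^{-\beta\sum_{i<j}v(x_i-x_j)}\prod_{j=1}^Ne^{-\eps x_j}(1-e^{-x_j})^{\kappa-1}\,\dd x,\qquad\Xi^{(\eps)}(z):=\sum_{N=0}^\infty\frac{z^N}{N!}Z_N^{(\eps)}.
\end{equation}
\end{definition}

The dual system is described by the functions
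\begin{align}
g(k)&:=\frac{(2\sin a)^\kappa}{\Gamma(\kappa)}\,e^{(\pi-2a)k}\left|\Gamma\left(\tfrac\kappa2+\ii k\right)\right|^2,\label{eq2.6}\\
K(k)&:=\frac1\pi\,\mathrm{Re}\left[\psi(\kappa+\ii k)-\psi(1+\ii k)\right],\label{eq2.7}\\
K_\eps(k)&:=\frac{1}{\pi\eps}\int_0^\eps\mathrm{Re}\left[\psi(\kappa+t+\ii k)-\psi(1+t+\ii k)\right]\dd t,\nonumber
\end{align}
where $\psi=\Gamma'/\Gamma$. The function $g$ is positive and decays exponentially in both directions. Since the Fourier transform of $h$ is $|\Gamma(\kappa/2+\ii k)|^2/\Gamma(\kappa)$, we have $\int_\R g(k)\,\dd k=2\pi$. Gauss's integral for $\psi$ shows that
\begin{equation}\label{eq2.8}
K(k)=\frac{1}{2\pi}\int_\R e^{\ii ks}\hat K(s)\,\dd s,\qquad1+\hat K(s)=\frac{1-e^{-\kappa|s|}}{1-e^{-|s|}}.
\end{equation}
Thus, $\hat K$ decays exponentially and takes its values between $0$ and $\kappa-1$. It follows that $K$ is square integrable, is uniformly continuous, and vanishes at infinity. The same integral gives
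\begin{equation}\label{eq2.9}
\sup_{k\in\R}|K_\eps(k)-K(k)|\leq\frac1\pi\int_0^\infty|\hat K(s)|(1-e^{-\eps s})\,\dd s=\mathrm{O}(\eps).
\end{equation}

\begin{proposition}\label{prop2.2}
For all $N\geq1$ and $\eps>0$,
\begin{equation}\label{eq2.10}
Z_N^{(\eps)}=\int_{\R^N}\Det\left[\frac{1}{\eps+\ii k_{ij}}\right]_{i,j=1}^N\exp\Big(-\pi\eps\sum_{i,j=1}^NK_\eps(k_{ij})\Big)\prod_{j=1}^N\frac{g(k_j)\,\dd k_j}{2\pi}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$. The function $y\mapsto\prod_{i,j}h(x_i-y_j)$ is at most a constant times $\exp(-\frac{N\kappa}{2}\sum_j|y_j|)$. Hence, it belongs to $L^2(\delta)$, and its transform converges absolutely by the bound \eqref{eq2.2}. The first two parts of Proposition \ref{prop2.1} therefore give
\begin{equation*}
\prod_{i,j=1}^Nh(x_i-y_j)=c_1c_2\int_{\R^N}F(k;y)\overline{F(k;x)}\prod_{j=1}^N\left|\Gamma\left(\tfrac\kappa2+\ii k_j\right)\right|^2\mu(k)\,\dd k.
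\end{equation*}
This holds for every $y$, as both sides are continuous. Set $y_j=x_j+s$, so that $F(k;y)=e^{\ii s\sum_jk_j}F(k;x)$. Both sides are then analytic in the strip $|\mathrm{Im}\,s|<\pi$, and we may take $s=-\ii(\pi-2a)$. For this value of $s$,
\begin{equation*}
h(-s)=(2\sin a)^{-\kappa},\qquad h(t-s)h(-t-s)=\left(4\sinh^2(t/2)+4\sin^2a\right)^{-\kappa}.
\end{equation*}
Multiplying by $\delta(x)$, we obtain
\begin{equation}\label{eq2.11}
e^{-\beta\sum_{i<j}v(x_i-x_j)}=c_1c_2\Gamma(\kappa)^N\,\delta(x)\int_{\R^N}|F(k;x)|^2\prod_{j=1}^Ng(k_j)\,\mu(k)\,\dd k.
\end{equation}

We substitute equation \eqref{eq2.11} into \eqref{eq2.5}. The integrand is non-negative, so we may integrate over $x$ first using equation \eqref{eq2.4}. The recurrence $\Gamma(t+1)=t\Gamma(t)$ shows that the resulting product of gamma functions is
\begin{equation*}
\Gamma(\kappa)^N\mu(k)\prod_{i,j=1}^N\frac{\Gamma(\eps+\ii k_{ij})}{\Gamma(\eps+\kappa+\ii k_{ij})}=\frac{1}{\eps^N}\prod_{i<j}\frac{k_{ij}^2}{k_{ij}^2+\eps^2}\ \prod_{i,j=1}^N\left|\frac{\Gamma(1+\eps+\ii k_{ij})\Gamma(\kappa+\ii k_{ij})}{\Gamma(1+\ii k_{ij})\Gamma(\kappa+\eps+\ii k_{ij})}\right|.
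\end{equation*}
The last product is the exponential in equation \eqref{eq2.10}, and the remaining factors form the Cauchy determinant displayed there. This proves equation \eqref{eq2.10} up to a constant factor that does not depend on $\eps$.

To find this constant, multiply both sides of equation \eqref{eq2.10} by $\eps^N$ and let $\eps\to0$. On the left, change variables $x\mapsto x/\eps$ and use dominated convergence to see that the limit is $1$. On the right, the limit is $(\int g\,\dd k/2\pi)^N=1$. Hence, the constant is $1$.
\end{proof}

\section{The Equation of State Between Two Conductors}\label{s3}
We now compute the limit of $\eps\log\Xi^{(\eps)}(z)$ as $\eps\to0$ in two ways. In \S\ref{s3.1}, we use the definition \eqref{eq2.5}. In \S\ref{s3.3}, we use the duality formula, together with an integral equation that is solved in \S\ref{s3.2}.

\subsection{The barometric formula}\label{s3.1}
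In a weak field, the gas at height $x$ is locally homogeneous with activity $ze^{-\eps x}$.

\begin{lemma}\label{L3.1}
For every $z>0$,
\begin{equation}\label{eq3.1}
\lim_{\eps\to0}\eps\log\Xi^{(\eps)}(z)=\int_0^\infty P(ze^{-y})\,\dd y=:\Phi(z).
\end{equation}
In particular, $\Phi$ is differentiable and $z\Phi'(z)=P(z)$.
\end{lemma}

\begin{proof}
Divide the half-line into cells $[jL,(j+1)L]$ with $j\geq0$, and set $\eta:=(1-e^{-L})^{-|\kappa-1|}$. For $j\geq1$, the local activity $ze^{-\eps x}(1-e^{-x})^{\kappa-1}$ in cell $j$ lies between $ze^{-\eps(j+1)L}/\eta$ and $z\eta e^{-\eps jL}$.

Discarding the interactions between different cells increases $\Xi^{(\eps)}(z)$. The cell $j=0$ then contributes a factor that is bounded uniformly in $\eps$. Since $P_L$ is increasing, we find that
\begin{equation*}
\limsup_{\eps\to0}\eps\log\Xi^{(\eps)}(z)\leq\int_0^\infty P_L(z\eta e^{-y})\,\dd y.
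\end{equation*}
For a lower bound, fix $T>0$, keep only the cells $1\leq j\leq T/(\eps L)$, and lower their activities to $ze^{-\eps(j+1)L}/\eta$. Under the product of the Gibbs measures of these cells, the one-point function is at most $z$. The mean interaction energy of a cell with all of the cells to its right is therefore at most $z^2\int_0^\infty\min(x,L)v(x)\,\dd x$. By Jensen's inequality,
\begin{equation*}
\liminf_{\eps\to0}\eps\log\Xi^{(\eps)}(z)\geq\int_0^TP_L(ze^{-y}/\eta)\,\dd y-\beta Tz^2\int_0^\infty\min(x/L,1)\,v(x)\,\dd x.
\end{equation*}
Let $L\to\infty$ and then $T\to\infty$. Equation \eqref{eq3.1} follows by dominated convergence, using the facts recalled in \S\ref{s1.2}. Finally, $\Phi(z)=\int_0^zP(t)\,\dd t/t$ and $P$ is continuous.
\end{proof}

\subsection{The integral equation}\label{s3.2}
With $*$ denoting convolution, consider the equation
\begin{equation}\label{eq3.2}
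\ell(k)=\log\left(1+z\,g(k)\,e^{-(K*\ell)(k)}\right),\qquad k\in\R.
\end{equation}
This has the form of the equation of Yang and Yang \cite{YY69}. Up to normalisation, $K$ is the derivative of the two-body phase shift of the quantum system with pair potential proportional to $\sinh^{-2}(x/2)$ \cite{Sut04}. We write $C_b$ for the space of bounded continuous real functions on $\R$.

\begin{lemma}\label{L3.2}
For every $z>0$, equation \eqref{eq3.2} has a unique real solution $\ell\in L^2(\R)$. This solution is positive, continuous, and bounded by a multiple of $g$. Its integral is a real analytic function of $z\in(0,\infty)$.
\end{lemma}

\begin{proof}
Set $c:=(\kappa-1)/2$ and $G(y):=\log(e^y-1)+cy$. Then, $G$ maps $(0,\infty)$ onto $\R$ and $G'>1+c>0$. Equation \eqref{eq3.2} says that $\ell$ is a fixed point of the map
\begin{equation}\label{eq3.3}
\mathcal{T}\ell:=G^{-1}\big(\log(zg)-K*\ell+c\,\ell\big).
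\end{equation}
Since $G^{-1}(t)\sim e^t$ as $t\to-\infty$, we have $\mathcal{T}0\in L^2(\R)$. By equation \eqref{eq2.8}, $|\hat K-c|\leq|c|$. Hence, $\mathcal{T}$ is a contraction of $L^2(\R)$ with ratio
\begin{equation*}
\frac{|c|}{1+c}=\frac{|\kappa-1|}{\kappa+1}<1.
\end{equation*}
This proves existence and uniqueness. As $K\in L^2(\R)$, the function $\varphi:=K*\ell$ belongs to $C_b$, and the second assertion follows from equation \eqref{eq3.2}.

The function $\varphi$ solves $\varphi-K*\log(1+zge^{-\varphi})=0$, whose left-hand side is analytic in $(\varphi,z)\in C_b\times(0,\infty)$. Its derivative in $\varphi$ is $u\mapsto u+K*(nu)$, where $n:=1-e^{-\ell}$ is integrable and takes values in $(0,1)$. By the Arzel\`a--Ascoli theorem, this is a compact perturbation of the identity. If $u$ is in its kernel, then $w:=nu$ satisfies
\begin{equation*}
0=\int_\R\left(\frac{w^2}{n}+w\,(K*w)\right)\dd k\geq\min(1,\kappa)\,\|w\|_{L^2}^2,
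\end{equation*}
so $u=0$. The derivative is therefore invertible. The analytic implicit function theorem and the uniqueness just proved give the last assertion.
\end{proof}

\subsection{The weak field limit}\label{s3.3}
We first treat the dual system without its mean-field interaction. For a non-negative, bounded, continuous, and integrable function $w$, define
\begin{equation}\label{eq3.4}
D_\eps[w]:=\sum_{N=0}^\infty\frac{1}{N!}\int_{\R^N}\Det\left[\frac{1}{\eps+\ii k_{ij}}\right]_{i,j=1}^N\prod_{j=1}^N\frac{w(k_j)\,\dd k_j}{2\pi}.
\end{equation}
The following is a form of Szeg\H{o}'s first limit theorem.

\begin{lemma}\label{L3.3}
For $w$ as above,
\begin{equation*}
\lim_{\eps\to0}\eps\log D_\eps[w]=\frac{1}{2\pi}\int_\R\int_0^\infty\log\left(1+w(k)e^{-x}\right)\dd x\,\dd k.
\end{equation*}
\end{lemma}

\begin{proof}
Let $q(x)$ equal $e^{-x}$ for $x>0$ and $0$ otherwise. The operator $Q$ on $L^2(\R)$ with kernel $[2\pi(\eps+\ii(k-k'))]^{-1}$ is the Fourier multiplier with symbol $q(\eps x)$. The operator $A:=\sqrt w\,Q\sqrt w$ is non-negative, its norm is at most $\sup w$, and $\Tr A=\int w\,\dd k/(2\pi\eps)$. Equation \eqref{eq3.4} is the Fredholm expansion of $\Det(1+A)$.

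The operator $wQ$ has Hilbert--Schmidt norm $\mathrm{O}(\eps^{-1/2})$. On the other hand,
\begin{equation*}
\|wQ-Qw\|_{\mathrm{HS}}^2=\frac{1}{4\pi^2\eps}\int_\R\frac{\|w(\,\cdot+\eps t)-w\|_{L^2}^2}{1+t^2}\,\dd t=\mathrm{o}(\eps^{-1}).
\end{equation*}
Hence, for $n\geq2$, the operators $(wQ)^{n-1}-w^{n-1}Q^{n-1}$ have Hilbert--Schmidt norm $\mathrm{o}(\eps^{-1/2})$, and
\begin{equation*}
\eps\Tr A^n=\eps\Tr\left(w^{n-1}Q^{n-1}\cdot Qw\right)+\mathrm{o}(1)=\frac{1}{2\pi}\int_\R\int_0^\infty\left(w(k)e^{-x}\right)^n\dd x\,\dd k+\mathrm{o}(1).
\end{equation*}
The result follows upon approximating $y^{-1}\log(1+y)$ uniformly by polynomials on $[0,\sup w]$.
\end{proof}

Let $\mathcal{M}$ be the space of finite signed measures on $\R$, with the weak topology defined by the pairing $\langle\nu,u\rangle=\int u\,\dd\nu$ for $u\in C_b$. Let $\mathcal{M}_+$ be the closed subset of non-negative measures. Define
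\begin{gather*}
\Lambda_z(u):=\frac{1}{2\pi}\int_\R\int_0^\infty\log\left(1+zg(k)e^{u(k)-x}\right)\dd x\,\dd k,\qquad I_z(\nu):=\sup_{u\in C_b}\left\{\langle\nu,u\rangle-\Lambda_z(u)\right\},\\
\mathcal{E}(\nu):=\pi\iint K(k-k')\,\dd\nu(k)\,\dd\nu(k')=\frac12\int_\R\hat K(s)\,|\hat\nu(s)|^2\,\dd s,
\end{gather*}
where $\hat\nu(s)=\int e^{-\ii ks}\,\dd\nu(k)$. Differentiating under the integral sign gives
\begin{equation}\label{eq3.5}
\frac{\dd}{\dd t}\Lambda_z(u+t\tilde u)\Big|_{t=0}=\frac{1}{2\pi}\int_\R\tilde u\log(1+zge^u)\,\dd k,\qquad0\leq\frac{\dd^2}{\dd t^2}\Lambda_z(u+t\tilde u)\leq\frac{\|\tilde u\|_{L^2}^2}{2\pi}.
\end{equation}
When $\beta<2$, the energy $\mathcal{E}$ is concave. The next lemma shows that the convexity of $I_z$ always compensates for this.

\begin{lemma}\label{L3.4}
Let $\ell$ solve equation \eqref{eq3.2}. Then, $\nu_z:=\ell(k)\,\dd k/2\pi$ minimises $I_z+\mathcal{E}$ on $\mathcal{M}_+$.
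\end{lemma}

\begin{proof}
Set $u_z:=-K*\ell$. By equations \eqref{eq3.2} and \eqref{eq3.5}, the derivative of the convex function $\Lambda_z$ at $u_z$ is $\nu_z$. Hence, $I_z(\nu_z)=\langle\nu_z,u_z\rangle-\Lambda_z(u_z)$.

Now let $\nu=\nu_z+\sigma$ and let $\tilde u\in C_b\cap L^2(\R)$. Testing the supremum that defines $I_z(\nu)$ at $u_z+\tilde u$ and using the bound in \eqref{eq3.5}, we see that
\begin{equation*}
I_z(\nu)\geq I_z(\nu_z)+\langle\sigma,u_z\rangle+\langle\sigma,\tilde u\rangle-\frac{\|\tilde u\|_{L^2}^2}{4\pi}.
\end{equation*}
Since $\mathcal{E}(\nu)=\mathcal{E}(\nu_z)-\langle\sigma,u_z\rangle+\mathcal{E}(\sigma)$, it follows that
\begin{equation}\label{eq3.6}
(I_z+\mathcal{E})(\nu)-(I_z+\mathcal{E})(\nu_z)\geq\mathcal{E}(\sigma)+\langle\sigma,\tilde u\rangle-\frac{\|\tilde u\|_{L^2}^2}{4\pi}.
\end{equation}
If $\kappa\geq1$, then $\hat K\geq0$ and we take $\tilde u=0$. If $\kappa<1$, then $-1<\hat K\leq0$ and we take $\tilde u=-2\pi K*\sigma$. In this case, the right-hand side of \eqref{eq3.6} equals $\frac12\int|\hat K|(1+\hat K)|\hat\sigma|^2\,\dd s$, which is again non-negative.
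\end{proof}

\begin{theorem}\label{thrm3.1}
Let $\beta=2\kappa>0$, $H=\pi$, and $0<a<\pi$. For every $z>0$, the pressure of the log-gas between two conductors is
\begin{equation}\label{eq3.7}
P(z)=\frac{1}{2\pi}\int_\R\ell(k)\,\dd k,
\end{equation}
where $\ell$ is the unique real square integrable solution of equation \eqref{eq3.2}, with $g$ and $K$ given by equations \eqref{eq2.6} and \eqref{eq2.7}. In particular, $P$ is real analytic on $(0,\infty)$. The pressure for any other width $H$ follows from equation \eqref{eq2.1}.
\end{theorem}

\begin{proof}
The integrands in equation \eqref{eq3.4} are non-negative. With $w=zg$, dividing them by $D_\eps[zg]$ defines a random finite set $\{k_j\}\subset\R$. Let $\mathbb{E}_\eps$ denote the corresponding expectation, and let $\nu$ be the random measure with mass $\eps$ at each $k_j$. By Lemma \ref{L3.3}, for every $u\in C_b$,
\begin{equation*}
\eps\log\mathbb{E}_\eps\,e^{\langle\nu,u\rangle/\eps}=\eps\log\frac{D_\eps[zge^u]}{D_\eps[zg]}\longrightarrow\Lambda_z(u)-\Lambda_z(0).
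\end{equation*}
The lemma also applies to $u_0(k)=1+|k|^{1/2}$, because $g$ decays exponentially. The sets $\{\nu\in\mathcal{M}_+:\langle\nu,u_0\rangle\leq R\}$ are compact, so Chebyshev's inequality shows that the laws of $\nu$ are exponentially tight. Since $\Lambda_z$ is finite and Gateaux differentiable, the abstract G\"artner--Ellis theorem \cite[Cor.~4.6.14]{DZ98} applies. Thus, $\nu$ satisfies a large deviation principle on $\mathcal{M}$, and hence on $\mathcal{M}_+$, with speed $1/\eps$ and good rate function $I_z+\Lambda_z(0)$.

Let $\mathcal{E}_\eps$ be defined like $\mathcal{E}$, with $K_\eps$ in place of $K$. Proposition \ref{prop2.2} gives
\begin{equation}\label{eq3.8}
\Xi^{(\eps)}(z)=D_\eps[zg]\;\mathbb{E}_\eps\,e^{-\mathcal{E}_\eps(\nu)/\eps},
\end{equation}
and this identity holds separately for each number $N=\nu(\R)/\eps$ of points. Fix $M>\max(ez,\nu_z(\R))$. As $v\geq0$, we have $Z_N^{(\eps)}\leq B(\eps,\kappa)^N$, where $B$ is the beta function. The event $\nu(\R)>M$ therefore contributes at most
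\begin{equation*}
\sum_{N>M/\eps}\frac{(zB(\eps,\kappa))^N}{N!}\leq\exp\left(-\frac M\eps+ezB(\eps,\kappa)\right)
\end{equation*}
to equation \eqref{eq3.8}. This tends to zero since $\eps B(\eps,\kappa)\to1$, whereas $\Xi^{(\eps)}(z)\geq1$. We may thus restrict to $\nu(\R)\leq M$.

On this set, $\mathcal{E}$ is bounded and weakly continuous, and $\mathcal{E}_\eps\to\mathcal{E}$ uniformly by \eqref{eq2.9}. We apply Varadhan's lemma \cite[Sec.~4.3]{DZ98}, using the upper bound on the closed set $\{\nu(\R)\leq M\}$ and the lower bound on the open set $\{\nu(\R)<M\}$. Both sets contain the minimiser of Lemma \ref{L3.4}. Comparison with Lemma \ref{L3.1} gives
\begin{equation*}
\Phi(z)=-\min_{\nu\in\mathcal{M}_+}(I_z+\mathcal{E})(\nu)=\max_{\nu\in\mathcal{M}_+}\left\{\nu(\R)\log z-I_1(\nu)-\mathcal{E}(\nu)\right\},
\end{equation*}
where we have used $\Lambda_z(u)=\Lambda_1(u+\log z)$. The maximum is attained at $\nu_z$, so
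\begin{equation*}
\Phi(z')\geq\Phi(z)+\nu_z(\R)\log(z'/z)
\end{equation*}
for all $z'>0$. Since $\Phi$ is differentiable, $P(z)=z\Phi'(z)=\nu_z(\R)$, which is equation \eqref{eq3.7}. Analyticity follows from Lemma \ref{L3.2}.
\end{proof}

\begin{remark}
When $\beta=2$, we have $K=0$ and recover the determinantal formula $P=\int\log(1+zg)\,\dd k/2\pi$. For a check at other temperatures, expand equation \eqref{eq3.2} to second order in $z$ and apply Parseval's identity. At $a=\pi/2$, this gives
\begin{equation*}
b_2=-\int_\R\frac{\hat K(x)+\frac12}{\cosh^\beta(x/2)}\,\dd x.
\end{equation*}
For $\beta=1,2,4$, the right-hand side equals $-2\log2$, $-2$, and $-8/3$. These values agree with the direct expression $b_2=\frac12\int_\R(|\tanh(x/2)|^\beta-1)\,\dd x$.
\end{remark}

\section{The Equation of State of Gaudin's Ensemble}\label{s4}
When the second conductor is removed, the convolution in equation \eqref{eq3.2} becomes multiplication by $\kappa-1$. The equation can then be solved pointwise, and a change of variables puts the pressure in closed form.

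\subsection{A closed form for the pressure}\label{s4.1}

\begin{theorem}\label{thrm4.1}
Let $\beta=2\kappa>0$ and $a>0$, and write $\zeta:=4\pi az/\Gamma(\kappa)$. For every $z>0$, the pressure of Gaudin's ensemble is
\begin{equation}\label{eq4.1}
P(z)=\frac{1}{4\pi a}\int_0^\infty W\!\left(\zeta s^\kappa e^{-s}\right)\frac{\dd s}{s}.
\end{equation}
Equivalently, $4\pi aP(z)=\int_0^\infty l(y)\,\dd y$, where $l(y)>0$ is determined by
\begin{equation}\label{eq4.2}
e^{\kappa l}\left(1-e^{-l}\right)=\zeta y^{\kappa-1}e^{-y}.
\end{equation}
\end{theorem}

\begin{proof}
We have $0\leq v_{a,H}\leq v_{a,\infty}$, and $v_{a,H}\to v_{a,\infty}$ pointwise as $H\to\infty$. By \eqref{eq1.5}, it follows that $P_{a,H}(z)\to P(z)$. Put $\lambda:=H/\pi$. After rescaling $k$, Theorem \ref{thrm3.1} and equation \eqref{eq2.1} show that $P_{a,H}(z)=\int\ell_H\,\dd k/2\pi$. Here, $\ell_H$ solves equation \eqref{eq3.2} with $g$ and $K$ replaced by $g_H$ and $K_H$, where
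\begin{equation*}
g_H(k)=\frac{\lambda\,(2\sin(a/\lambda))^\kappa}{\Gamma(\kappa)}\,e^{(\pi\lambda-2a)k}\left|\Gamma\left(\tfrac\kappa2+\ii\lambda k\right)\right|^2,\qquad\hat K_H(s)=\hat K(s/\lambda).
\end{equation*}
By Stirling's formula, $g_H(k)\to g_\infty(k)$ for $k\neq0$, where $g_\infty(k)=0$ for $k<0$ and
\begin{equation*}
g_\infty(k)=\frac{2\pi(2a)^\kappa}{\Gamma(\kappa)}\,k^{\kappa-1}e^{-2ak},\qquad k>0.
\end{equation*}
It also gives $g_H(k)\leq\bar g(k):=C(1+|k|^{\kappa-1})e^{-2a|k|}$ for all large $H$. Define $\ell_\infty(k):=l(2ak)$ for $k>0$ and $\ell_\infty(k):=0$ for $k<0$. This function decays exponentially and has at worst a logarithmic singularity, so it belongs to $L^1\cap L^2$. In the notation of the proof of Lemma \ref{L3.2}, and with $G^{-1}(-\infty)=0$, equation \eqref{eq4.2} reads
\begin{equation*}
\ell_\infty=G^{-1}\big(\log(zg_\infty)-c\,\ell_\infty\big).
\end{equation*}

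We first show that $\ell_H\to\ell_\infty$ in $L^2$. Let $\mathcal{T}_H$ be the map \eqref{eq3.3} built from $g_H$ and $K_H$. Its contraction ratio does not depend on $H$, so it suffices to prove that $\mathcal{T}_H\ell_\infty\to\ell_\infty$. Since $\hat K_H\to2c$ pointwise and boundedly, $K_H*\ell_\infty\to2c\,\ell_\infty$ in $L^2$. As $G^{-1}$ is Lipschitz, we may therefore replace $\mathcal{T}_H\ell_\infty$ by $G^{-1}(\log(zg_H)-c\,\ell_\infty)$. This function converges to $\ell_\infty$ almost everywhere, and it is dominated by the square integrable function $G^{-1}(\log(z\bar g))+\ell_\infty$. The claim follows.

To pass from $L^2$ to $L^1$, we need a uniform bound on the tails. Let $\varphi_H:=K_H*\ell_H$, which is bounded in $L^2$, and let $A(k):=-\frac12\log(z\bar g(k))$, which grows linearly in $|k|$. Wherever $A>0$,
\begin{equation*}
\ell_H\leq\log\left(1+e^{-2A+|\varphi_H|}\right)\leq e^{-A}+\max(|\varphi_H|-A,0)\leq e^{-A}+\frac{\varphi_H^2}{A}.
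\end{equation*}
Hence, $\int_{|k|>R}\ell_H\,\dd k\to0$ as $R\to\infty$, uniformly in large $H$. We conclude that $P(z)=\int\ell_\infty\,\dd k/2\pi$, which is to say that $4\pi aP(z)=\int_0^\infty l(y)\,\dd y$.

The left-hand side of equation \eqref{eq4.2} is increasing in $l$. Thus, $4\pi aP(z)$ is the area of the region
\begin{equation*}
\left\{(y,l)\in(0,\infty)^2\,:\,e^{\kappa l}(1-e^{-l})<\zeta y^{\kappa-1}e^{-y}\right\}.
\end{equation*}
The change of variables $s=ye^{-l}$, $w=y-s$ is a bijection of $(0,\infty)^2$ with $\dd y\,\dd l=\dd w\,\dd s/s$. It takes this region to $\{we^w<\zeta s^\kappa e^{-s}\}$. Integrating over $w$ gives equation \eqref{eq4.1}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item For $\kappa=1$, equation \eqref{eq4.2} gives $l=\log(1+\zeta e^{-y})$, and we recover Gaudin's formula \eqref{eq1.6}. For general $\kappa$, it is the equation that Sutherland \cite{Sut71} found for the quantum inverse square gas, with the Maxwellian weight replaced by a gamma density.
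\item Writing $W$ for $W(\zeta s^\kappa e^{-s})$ and differentiating equation \eqref{eq4.1}, we obtain
\begin{equation*}
\rho=\frac{1}{4\pi a}\int_0^\infty\frac{W}{1+W}\,\frac{\dd s}{s},\qquad z\frac{\dd\rho}{\dd z}=\frac{1}{4\pi a}\int_0^\infty\frac{W}{(1+W)^3}\,\frac{\dd s}{s}.
\end{equation*}
The first formula and equation \eqref{eq4.1} express $P$ parametrically in terms of $\rho$. The ratio of the second integral to the first is the thermodynamic level compressibility $\dd\rho/\dd P$.
\end{enumerate}
\end{remark}

\subsection{The Mayer coefficients}\label{s4.2}
The coefficient $b_n$ is a sum of $(n-1)$-dimensional integrals, one for each connected graph on $n$ labelled vertices. Theorem \ref{thrm4.1} evaluates this sum.

\begin{corollary}\label{C4.1}
For all $\beta=2\kappa>0$ and $n\geq1$, the Mayer coefficients of Gaudin's ensemble are
\begin{equation}\label{eq4.3}
b_n=(-4\pi a)^{n-1}\,\frac{n^{n-1-n\kappa}\,\Gamma(n\kappa)}{n!\,\Gamma(\kappa)^n}.
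\end{equation}
The Mayer series has radius of convergence $z_c=\Gamma(\kappa)e^{\kappa-1}/(4\pi a\kappa^\kappa)$, and $|b_n|\sim z_c^{-n}/(4\pi a\sqrt\kappa\,n^2)$ as $n\to\infty$.
\end{corollary}

\begin{proof}
The series $W(y)=\sum_{n\geq1}(-n)^{n-1}y^n/n!$ converges absolutely for $|y|<1/e$. Since $s^\kappa e^{-s}$ is bounded, we may insert it into equation \eqref{eq4.1} for small $z$ and integrate term by term, using $\int_0^\infty s^{n\kappa-1}e^{-ns}\,\dd s=n^{-n\kappa}\Gamma(n\kappa)$. This gives equation \eqref{eq4.3}. The remaining statements follow from Stirling's formula.
\end{proof}

At $n=2$, the duplication formula reduces equation \eqref{eq4.3} to $-2a\sqrt\pi\,\Gamma(\kappa+\frac12)/\Gamma(\kappa)$. This agrees with the direct evaluation of $\frac12\int_\R(e^{-\beta v_{a,\infty}(x)}-1)\,\dd x$.

\subsection{The universal finite-size correction}\label{s4.3}
We now move the conductor far from the gas while keeping the density fixed. Recall from \cite{Dys62} that the free energy of the unscreened log-gas with a neutralising background is
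\begin{equation*}
f_0(\rho)=\rho\left[(1-\kappa)\log\rho-\kappa\log(2\pi\kappa)+\log\Gamma(\kappa+1)+\kappa-1\right].
\end{equation*}

\begin{corollary}\label{C4.2}
Fix $\beta=2\kappa>0$ and $\rho>0$. As $a\to\infty$, the free energy of Gaudin's ensemble satisfies
\begin{equation}\label{eq4.4}
f(\rho)=\pi\beta a\rho^2-\kappa\rho\log(2a)+f_0(\rho)-\frac{\pi}{24a}+\mathrm{o}\!\left(\frac1a\right).
\end{equation}
\end{corollary}

\begin{proof}
Write $m:=\log\zeta$ and $\Pi(m):=4\pi aP(z)$. By Theorem \ref{thrm4.1}, the function $\Pi$ does not depend on $a$. With $R:=4\pi a\rho$, equation \eqref{eq1.4} becomes
\begin{equation}\label{eq4.5}
4\pi af(\rho)=R\log\frac{\Gamma(\kappa)}{4\pi a}+\sup_{m\in\R}\left\{Rm-\Pi(m)\right\}.
\end{equation}
We need the behaviour of $\Pi(m)$ as $m\to\infty$.

Equation \eqref{eq4.2} reads $\kappa l+\log(1-e^{-l})=U(y)$, where $U(y):=m+(\kappa-1)\log y-y$. Write its solution as $l=\max(U,0)/\kappa+r(U)$. The function $r$ is positive, bounded, and decays exponentially in both directions. Its integral is the area between the curves $U=\kappa l$ and $U=\kappa l+\log(1-e^{-l})$ in the half-plane $l>0$, so
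\begin{equation}\label{eq4.6}
\int_\R r(U)\,\dd U=-\int_0^\infty\log(1-e^{-l})\,\dd l=\frac{\pi^2}{6}.
\end{equation}
For large $m$, let $Y$ be the largest zero of $U$. Then, $Y\to\infty$ as $m\to\infty$, and
\begin{equation*}
m=Y-(\kappa-1)\log Y,\qquad U(y)=Y-y+(\kappa-1)\log(y/Y).
\end{equation*}
On $[Y/2,\infty)$, we have $U'=-1+\mathrm{O}(1/Y)$. On $(0,Y/2]$, we have $U\geq Y/4$, except when $\kappa>1$ on an interval at the origin whose length is exponentially small in $Y$. Hence,
\begin{gather*}
\int_0^\infty r(U(y))\,\dd y=\frac{\pi^2}{6}+\mathrm{o}(1),\\
\int_0^\infty\max(U(y),0)\,\dd y=\int_0^YU(y)\,\dd y+\mathrm{o}(1)=\frac{Y^2}{2}-(\kappa-1)Y+\mathrm{o}(1).
\end{gather*}
It follows that
\begin{equation}\label{eq4.7}
\Pi(m)=\Pi_0(m)+\frac{\pi^2}{6}+\mathrm{o}(1),\qquad\Pi_0(m):=\frac{Y^2}{2\kappa}-\frac{\kappa-1}{\kappa}\,Y.
\end{equation}

For large $m$, the function $\Pi_0$ is convex with $\Pi_0'(m)=Y/\kappa$, so $Rm-\Pi_0(m)$ is maximal at $Y=\kappa R$. This maximum is of order $R^2$. Since $\Pi\geq0$, the range $m\leq m_0$ contributes at most $Rm_0$ to the supremum in \eqref{eq4.5}, for any fixed $m_0$. We may therefore use equation \eqref{eq4.7} to conclude that, as $R\to\infty$,
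\begin{equation*}
\sup_{m\in\R}\left\{Rm-\Pi(m)\right\}=\frac{\kappa R^2}{2}-(\kappa-1)R\log(\kappa R)+(\kappa-1)R-\frac{\pi^2}{6}+\mathrm{o}(1).
\end{equation*}
Substituting this into equation \eqref{eq4.5} and dividing by $4\pi a$ gives equation \eqref{eq4.4}.
\end{proof}

The first term of equation \eqref{eq4.4} is the energy of the capacitor formed by the gas and the conductor. The second would be cancelled by the interaction of each charge with its own image, which Definition \ref{def1.1} omits. The term $-\pi/(24a)$ depends on neither $\beta$ nor $\rho$, as predicted in \cite{FJT96}. In our derivation, this is because the area \eqref{eq4.6} does not depend on $\kappa$.

\section{Concluding Remarks and Outlook}\label{s5}
Theorems \ref{thrm3.1} and \ref{thrm4.1} determine the bulk thermodynamics of both systems in Definition \ref{def1.1} at every temperature and density. We close with two questions that they do not answer.

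First, we have proved the prediction of \cite{FJT96} only for a single conductor. With two conductors, a Gaussian treatment of the charge fluctuations suggests the universal term
\begin{equation*}
-\frac{\pi}{24}\left(\frac1a+\frac{1}{H-a}-\frac1H\right).
\end{equation*}
By Theorem \ref{thrm3.1}, this is now a statement about the large $z$ asymptotics of equation \eqref{eq3.2}. The difficulty is that $K(k)$ decays only like $k^{-2}$.

Second, our method gives no formula for the correlation functions. Equation \eqref{eq2.11} expresses the Boltzmann factor as a mixture of the densities $|F(k;x)|^2\delta(x)$, so the two-point function would require matrix elements of the density between Heckman--Opdam functions. The free energy of the wall in Definition \ref{def2.1} may be more accessible, since Proposition \ref{prop2.2} is exact and reduces it to the next order of a mean-field expansion.

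\end{document}
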